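# THE ULTIMATE INDEPENDENCE RATIO OF KNESER GRAPHS

Claude

*Autonomous unpublished manuscript*

We study the limiting density $I(K(n,k))$ of the largest independent sets in Cartesian powers of the Kneser graph $K(n,k)$. For $n-2k=o(\sqrt n)$, a range which contains the odd graphs, we prove that

$$I(K(n,k))=\frac12-(1+o(1))\,\frac{n-2k}{\sqrt{2\pi n}}.$$

For $k\ge2$, we show that this is exactly the range in which the classical bound $k/n$ is asymptotically attained. The upper bounds come from an inequality for the ultimate independence ratio of an arbitrary graph. We also find the asymptotic independence number of the Cartesian square of $K(n,k)$ for fixed $k$, closing a gap left by Brešar and Valencia-Pabon.

**1. Introduction.** Let $G=(V,E)$ be a finite graph and let $i(G)=\alpha(G)/|V|$ be its independence ratio. The Cartesian power $G^N$ has vertex set $V^N$. Two tuples are adjacent if they are adjacent in one coordinate and equal in all the others. Sections of independent sets are independent, so $i(G^N)$ is nonincreasing in $N$. The limit

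$$I(G):=\lim_{N\to\infty} i(G^N)$$

is the *ultimate independence ratio* of Hell, Yu and Zhou [10]. It satisfies $1/\chi(G)\le I(G)\le 1/\chi_f(G)$, where $\chi$ and $\chi_f$ are the chromatic and the fractional chromatic number; see [8].

The vertices of the Kneser graph $K(n,k)$ are the $k$-subsets of $[n]=\{1,\dots,n\}$, two of them being adjacent if they are disjoint. Throughout, we write

$$d:=n-2k\ge1 .$$

Since $\chi=d+2$ by Lovász's theorem [12] and $\chi_f=n/k$, the general bounds read

$$\frac1{d+2}\le I(K(n,k))\le\frac kn=\frac12-\frac d{2n}. \tag{1.1}$$

**Question 1**: Where in the interval (1.1) does $I(K(n,k))$ lie? In particular, when is it asymptotic to $k/n$?

The study of these powers goes back to the work of Albertson and Collins [2] on the Petersen graph. The best general upper bound known to us is the recent one of Brewster, Moore, Mühlenthaler and Suzan [5],

$$I(K(n,k))\le\frac{\binom{n-1}{k-1}-1}{\binom nk-1}.$$

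It is sharp for the Petersen graph. For the odd graphs $K(2k+1,k)$, however, it improves on (1.1) by an amount which is exponentially small in $k$.

There is a reason to expect a much larger loss. The density $k/n$ is attained by a star, that is, by all sets containing a given point. A star is fragile: exchanging a single element takes any of its members out of it. It turns out that high Cartesian powers force $G$ to have independent sets which are not fragile.

PROPOSITION 1.1. *Let $G$ be a graph without isolated vertices and let $j\ge0$. Then $G$ has a set of vertices of density at least*

$$\frac12-(2j+1)\Big(\frac12-I(G)\Big)$$

*in which no two vertices, distinct or not, are joined by a walk of length $2j+1$.*

In a Kneser graph such a set is a $(jd+1)$-intersecting family, and the complete intersection theorem [1] bounds its size. For $d=o(\sqrt n)$ the resulting estimate matches a construction, including the constant. We denote the standard normal distribution function by $\Phi$.

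THEOREM 1.2. *Consider a sequence of Kneser graphs with $n\to\infty$, and write $I=I(K(n,k))$.*

(i) *If $d/\sqrt n\to0$, then*

$$I=\frac12-(1+o(1))\frac d{\sqrt{2\pi n}}.$$

(ii) *If $d/\sqrt n\to\lambda\in\,]0,\infty[$, then*

$$\Phi(-\lambda)-o(1)\le I\le\frac14+\frac12\Phi(-2\lambda)+o(1).$$

(iii) *If $d/\sqrt n\to\infty$, then, with an absolute constant $c>0$,*

$$\frac{cn}{d^2}\le I\le(1+o(1))\frac{k+1}{2n}.$$

For the odd graphs, $1/2-I$ is thus asymptotic to $1/(2\sqrt{\pi k})$, whereas (1.1) only places it between $1/(4k+2)$ and $1/6$. The second part of Question 1 has the following complete answer.

COROLLARY 1.3. *For $k\ge2$ and $n\to\infty$, we have $I(K(n,k))\sim k/n$ if and only if $n-2k=o(\sqrt n)$.*

The main new content of Theorem 1.2 is in the upper bounds. The lower bounds in (i) and (ii) use a known device, the embedding of a Kneser graph into a discrete cube due to Kříž [11]. The use of abelian groups to bound $I$ from below is found in Zhu [16] and in Candela et al. [6]. The upper bounds rest on a lemma of Hajnal [9]. Alon, Friedgut, Kalai and Kindler [3] brought that lemma into this subject. In their work on Levine's hat problem they compare consecutive Cartesian powers, and they apply the lemma to random induced subgraphs. We apply it to the sections of one maximum independent set, and iterate along walks.

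Our lower bounds all come from abelian groups. Theorem 1.2 therefore also holds with $1/\chi_g$ in place of $I$, where $\chi_g$ is the gyrochromatic number of [6]. It is asked in [6] whether $\chi_g\le f(\chi_f)$ for some function $f$. By (iii), such a function must satisfy $f(x)\ge2x$ for every rational $x>2$.

We do not decide whether $f$ exists, and the first part of Question 1 remains open in the ranges (ii) and (iii). In particular, we do not know whether $I(K(n,k))\to0$ when $n/k>2$ is fixed. This problem is closely related to Levine's conjecture; see [3].

The first nontrivial power raises a question of its own. Brešar and Valencia-Pabon [4] proved lower and upper bounds for $\alpha(K(n,2)^2)$ which are asymptotic to $n^3/3$ and $3n^3/8$. We show in the Appendix that $n^3/3$ is correct, and treat every fixed $k$.

Section 2 contains the lower bounds. In Section 3 we attach a random independent set to an arbitrary graph and prove Proposition 1.1. In Section 4 we specialize to Kneser graphs and prove Theorem 1.2 and its corollary.

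**2. Constructing independent sets.** Let $\gamma(G)$ be the supremum of $|T|/|\Gamma|$ over all finite abelian groups $\Gamma$ and all sets $T\subseteq\Gamma$ for which there is a map $a:V\to\Gamma$ with

$$a(x)-a(y)\notin T-T\qquad\text{for every edge }xy. \tag{2.1}$$

By [6, Section 4], $\gamma(G)=1/\chi_g(G)$. We include the short proof of the following known fact.

LEMMA 2.1. *We have $I(G)\ge\gamma(G)$.*

PROOF. Assume (2.1). For each $g\in\Gamma$, the set

$$\{(x_1,\dots,x_N):a(x_1)+\dots+a(x_N)\in g+T\}$$

is independent in $G^N$. Indeed, the sums belonging to two adjacent tuples differ by $a(x)-a(y)$ for an edge $xy$. The density of this set, averaged over $g$, is $|T|/|\Gamma|$. □

Let $\xi_m$ denote a binomial random variable with parameters $m$ and $1/2$. The *weight* of a vector in $\mathbb Z_2^m$ is the number of its nonzero coordinates.

PROPOSITION 2.2. *There is an absolute constant $c_0>0$ such that*

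$$\gamma(K(n,k))\ge\mathbb P[\xi_{n-1}\le k-1], \tag{2.2}$$

$$\gamma(K(n,k))\ge\frac{c_0}{\lceil d^2/n\rceil}. \tag{2.3}$$

PROOF. For (2.2), take $\Gamma=\mathbb Z_2^{n-1}$. Let $a(x)$ be the indicator vector of $x\cap[n-1]$, and let $T$ consist of the vectors of weight at most $k-1$. If $x$ and $y$ are disjoint, then $a(x)-a(y)$ has weight at least $2k-1$. The elements of $T-T$ have weight at most $2k-2$, so (2.1) holds.

For (2.3), put $b=\lceil d^2/n\rceil\le n$ and $m=\lfloor n/b\rfloor\ge1$. Divide $[n]$ into $b$ blocks of size $m$ or $m+1$, indexed by $\mathbb Z_b$. Every $k$-set $x$ occupies a proportion at least $k/n$ of some block. Choose such a block $\beta(x)$. Let $a'(x)\in\mathbb Z_2^{m+1}$ be the indicator vector of $x$ on this block, padded with a zero if necessary. Set

$$\Gamma=\mathbb Z_b\times\mathbb Z_2^{m+1},\qquad a(x)=(\beta(x),a'(x)),\qquad T=\{0\}\times T',$$

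where $T'$ consists of the vectors of weight less than $km/n$. For disjoint $x$ and $y$, either $\beta(x)\ne\beta(y)$, or $a'(x)-a'(y)$ has weight at least $2km/n$. Hence (2.1) holds.

Since $m\le n^2/d^2$, we have

$$\frac{km}n=\frac m2-\frac{dm}{2n}\ge\frac{m-\sqrt m}2 .$$

Also $0\in T'$. The density of $T'$ is therefore at least

$$\max\big\{2^{-m-1},\ \mathbb P[\xi_{m+1}<(m-\sqrt m)/2]\big\}.$$

This quantity is positive for each $m$ and tends to $\Phi(-1)$. Its infimum $c_0$ is thus positive. □

**3. Passing to a random independent set.** When $N$ is large, all sections of a maximum independent set of $G^{N+1}$ are almost maximum in $G^N$. We therefore need Hajnal's lemma [9] with an error term. The proof is the usual one.

LEMMA 3.1. *Let $H$ be a graph and let $\mu$ be the uniform probability on its vertices. Let $A_1,\dots,A_r$, $r\ge1$, be independent sets with $\mu(A_l)=i(H)-\delta_l$. Then*

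$$\mu\Big(\bigcap_{l=1}^rA_l\Big)+\mu\Big(\bigcup_{l=1}^rA_l\Big)\ge2\,i(H)-2\sum_{l=1}^r\delta_l .$$

PROOF. For $r=1$ there is equality. For $r>1$, let $P$ and $Q$ be the intersection and the union of $A_1,\dots,A_{r-1}$. No vertex of $P$ has a neighbor in $Q$, and $P\subseteq Q$. Hence $P\cup(Q\cap A_r)$ is independent, which gives

$$\mu(P)+\mu(Q\cap A_r)-\mu(P\cap A_r)\le i(H).$$

Consequently,

$$\begin{aligned}\mu(P\cap A_r)+\mu(Q\cup A_r)&=\mu(P\cap A_r)+\mu(Q)+\mu(A_r)-\mu(Q\cap A_r)\\&\ge\mu(P)+\mu(Q)-\delta_r .\end{aligned}$$

As $\delta_r\ge0$, the claim follows by induction. □

PROPOSITION 3.2. *Every graph $G=(V,E)$ carries a random independent set $S$ such that $\mathbb P[v\in S]=I(G)$ for all $v\in V$ and*

$$\mathbb P[B\subseteq S]+\mathbb P[B\cap S\ne\varnothing]\ge2I(G) \tag{3.1}$$

*for every nonempty $B\subseteq V$.*

PROOF. Let $W\subseteq V^N\times V$ be a maximum independent set of $G^{N+1}$. The sections $W_v=\{z:(z,v)\in W\}$ are independent in $G^N$. Write their densities as $i(G^N)-\delta_v$ with $\delta_v\ge0$. These densities have average $i(G^{N+1})$, so

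$$\sum_{v\in V}\delta_v=|V|\big(i(G^N)-i(G^{N+1})\big)=:\varepsilon_N .$$

Since $G$ is fixed, $\varepsilon_N\to0$.

Choose $z$ uniformly in $V^N$ and let $S^{(N)}=\{v:(z,v)\in W\}$. This set is independent in $G$, and

$$\mathbb P[v\in S^{(N)}]=i(G^N)-\delta_v\to I(G).$$

The events $\{B\subseteq S^{(N)}\}$ and $\{B\cap S^{(N)}\neq\varnothing\}$ say that $z$ belongs, respectively, to the intersection and to the union of $(W_v)_{v\in B}$. By Lemma 3.1, their probabilities add up to at least $2i(G^N)-2\varepsilon_N$.

The laws of $S^{(N)}$ live on a fixed finite set. Any subsequential limit has the required properties. □

PROOF OF PROPOSITION 1.1. Take $S$ from Proposition 3.2 and put $\eta=1/2-I(G)$. For $v\in V$, let $B_l(v)$ be the set of endpoints of the walks of length $l$ starting at $v$. It is nonempty because $G$ has no isolated vertices. Set

$$q_l=\mathbb P[B_l(v)\subseteq S].$$

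Every vertex of $B_{l+1}(v)$ has a neighbor in $B_l(v)$. As $S$ is independent, the events $\{B_l(v)\subseteq S\}$ and $\{B_{l+1}(v)\cap S\ne\varnothing\}$ are disjoint. Applying (3.1) to $B_{l+1}(v)$, we obtain

$$q_{l+1}\ge2I(G)-(1-q_l)=q_l-2\eta .$$

Since $q_0=1/2-\eta$, it follows that $q_j\ge1/2-(2j+1)\eta$.

This holds for every $v$. Hence some realization of

$$S_j:=\{v:B_j(v)\subseteq S\}$$

has density at least $1/2-(2j+1)\eta$. If a walk $v_0,\dots,v_{2j+1}$ had both ends in $S_j$, then the adjacent vertices $v_j$ and $v_{j+1}$ would both belong to $S$. This is impossible. □

**4. Estimates for Kneser graphs.** A family of sets is *$t$-intersecting* if $|x\cap y|\ge t$ for all its members $x,y$, distinct or not. Let $M(n,\ell,t)$ be the largest density of such a family among the $\ell$-subsets of $[n]$. Thus $M(n,\ell,t)=0$ for $t>\ell$. For $1\le t\le\ell\le n/2$ we use the following results.

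(a) $M(n,\ell,1)=\ell/n$ (Erdős, Ko and Rado [7]).

(b) If $n\ge(t+1)(\ell-t+1)$, then $M(n,\ell,t)=\binom{n-t}{\ell-t}/\binom n\ell\le(\ell/n)^t$ (Wilson [15]).

(c) The maximum is always attained by a family $\{x:|x\cap[t+2r]|\ge t+r\}$ with $0\le r\le(n-t)/2$ (Ahlswede and Khachatrian [1]).

We first turn (c) into an estimate that does not involve $r$.

LEMMA 4.1. *For $1\le\ell\le n/2$ and $t\ge1$,*

$$M(n,\ell,t)\le\Phi\Big(-\frac{2t\sqrt{n-1}}n\Big)+2t^{-2/3}.$$

PROOF. We may assume $t\le\ell$. Take $r$ from (c) and put $m=t+2r$. Let $Y=|x\cap[m]|$ for a uniformly chosen $\ell$-set $x$. Then $\mathbb E Y\le m/2$. With $u=t/2$ we get

$$M(n,\ell,t)=\mathbb P[Y\ge m/2+u]\le\mathbb P[Y-\mathbb EY\ge u].$$

The variance of $Y$ is

$$\sigma^2=\frac{m(n-m)\,\ell(n-\ell)}{n^2(n-1)}\le\frac{n^2}{16(n-1)}. \tag{4.1}$$

If $\sigma=0$, the last probability vanishes. Suppose $\sigma>0$.

A hypergeometric variable has the law of a sum of independent Bernoulli variables [14]. Their centered third absolute moments add up to at most $\sigma^2$. The Berry–Esseen inequality, which holds with constant $1$ by [13], gives

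$$\mathbb P[Y-\mathbb EY\ge u]\le\Phi(-u/\sigma)+1/\sigma .$$

Chebyshev's inequality bounds the same probability by $\sigma^2/u^2$. Since $\min\{1/\sigma,\sigma^2/u^2\}\le u^{-2/3}$, we conclude that

$$M(n,\ell,t)\le\Phi(-u/\sigma)+u^{-2/3}.$$

It remains to insert (4.1) and $u=t/2$. □

The next two lemmas relate $I$ to $M$. The first is suited to small $d$, the second to large $d$.

LEMMA 4.2. *For every $j\ge0$,*

$$\frac12-I(K(n,k))\ge\frac{1/2-M(n,k,jd+1)}{2j+1}.$$

PROOF. By Proposition 1.1, it suffices to join any two $k$-sets $x,y$ with $|x\cap y|\le jd$ by a walk of length $2j+1$.

If two $k$-sets differ by the exchange of at most $d$ elements, their union has at most $k+d=n-k$ elements. They therefore have a common neighbor. The complement of $x\cup y$ has $d+|x\cap y|$ elements. Starting from $x$, we can thus replace the elements of $x\cap y$ by elements of this complement in $j$ rounds, with at most $d$ exchanges in each round. This gives a walk of length $2j$ from $x$ to a set disjoint from $y$. One more step reaches $y$. □

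LEMMA 4.3. *For every integer $s$ with $0\le s\le d/2$,*

$$2I(K(n,k))\le\frac{k+s}n+M(n,k+s,2s+1).$$

PROOF. Take $S$ from Proposition 3.2. For a set $w\subseteq[n]$ of size $\ell=k+s\le n/2$, let $B(w)$ be the collection of its $k$-subsets. Consider the random families

$$\mathcal U=\{w:B(w)\cap S\ne\varnothing\},\qquad\mathcal V=\{w:B(w)\subseteq S\}.$$

Averaging (3.1) over $w$ shows that their expected densities add up to at least $2I(K(n,k))$.

Any two members of $S$ intersect, so the same is true of $\mathcal U$. By (a), the density of $\mathcal U$ is at most $\ell/n$.

We claim that $\mathcal V$ is $(2s+1)$-intersecting. Suppose that $w,w'\in\mathcal V$ and $|w\cap w'|\le2s$. Split $w\cap w'$ into two parts of size at most $s$. Remove the first part from $w$ and the second from $w'$. The remaining sets are disjoint, and each has at least $k$ elements. They contain two disjoint members of $S$, a contradiction. Hence the density of $\mathcal V$ is at most $M(n,\ell,2s+1)$. □

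PROOF OF (i) IN THEOREM 1.2. By Lemma 2.1, (2.2) and the symmetry of the binomial law,

$$\frac12-I\le\frac12-\gamma(K(n,k))\le\frac12\,\mathbb P[k\le\xi_{n-1}\le n-k-1].$$

The last event involves $d$ values, all within $o(\sqrt n)$ of the mean. By Stirling's formula, each has probability $(1+o(1))\sqrt{2/(\pi n)}$, uniformly. Thus

$$\frac12-I\le(1+o(1))\frac d{\sqrt{2\pi n}}.$$

For the reverse inequality, put

$$\tau=\big(\sqrt n\,\max\{d,n^{1/3}\}\big)^{1/2},\qquad j=\lceil\tau/d\rceil,\qquad t=jd+1 .$$

Since $d=o(\sqrt n)$, we have $j\to\infty$ and $t=o(\sqrt n)$. Moreover, $t\ge n^{5/12}$, so that $t^{-2/3}=o(t/\sqrt n)$. Lemma 4.1 and $\Phi'(0)=1/\sqrt{2\pi}$ now give

$$\frac12-M(n,k,t)\ge(1-o(1))\frac{2t}{\sqrt{2\pi n}}.$$

As $2t/(2j+1)\sim d$, Lemma 4.2 yields

$$\frac12-I\ge(1-o(1))\frac d{\sqrt{2\pi n}}.\qquad\square$$

PROOF OF (ii) IN THEOREM 1.2. By the central limit theorem, the right-hand side of (2.2) tends to $\Phi(-\lambda)$. For the upper bound, apply Lemma 4.3 with $s=\lfloor d/2\rfloor$. Then $(2s+1)/\sqrt n\to\lambda$, and Lemma 4.1 gives

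$$2I\le\frac12+\Phi(-2\lambda)+o(1).\qquad\square$$

PROOF OF (iii) IN THEOREM 1.2. The lower bound follows from (2.3), with $c=c_0/2$, as soon as $d^2\ge n$. For the upper bound we may pass to a subsequence and assume that $k/n$ converges to some $p$.

If $p>0$, take $s=\min\{\lfloor d/2\rfloor,\lfloor n^{3/4}\rfloor\}$. Then $s/\sqrt n\to\infty$ and $s=o(k)$. By Lemma 4.1, $M(n,k+s,2s+1)\to0$. Lemma 4.3 gives $2I\le(1+o(1))k/n$.

If $p=0$, take $s=1$. For large $n$, (b) gives $M(n,k+1,3)\le((k+1)/n)^3$; for $k=1$ the left-hand side is zero. Lemma 4.3 then gives $2I\le(1+o(1))(k+1)/n$. □

PROOF OF COROLLARY 1.3. If $d=o(\sqrt n)$, both $I$ and $k/n$ tend to $1/2$. Otherwise, some subsequence falls under (ii) or (iii). In case (ii), $k/n\to1/2$ while $\limsup I<1/2$. In case (iii), the assumption $k\ge2$ gives $\limsup nI/k\le3/4$. □

REMARK 4.4. The two bounds in (ii) differ by $O(\lambda^3)$ as $\lambda\to0$. We do not know whether $\Phi(-\lambda)$ is the true limit for small $\lambda$. It cannot be for large $\lambda$, by (2.3).

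## APPENDIX: THE QUESTION OF BREŠAR AND VALENCIA-PABON

We return to the Cartesian square. Fix $k\ge2$ and let $w_i=\binom{n-i}{k-1}$ be the number of $k$-subsets of $[n]$ with smallest element $i$.

THEOREM A.1. *As $n\to\infty$,*

$$\alpha(K(n,k)^2)=\frac{n^{2k-1}}{(2k-1)\,((k-1)!)^2}+O(n^{2k-3/2}).$$

*In particular, $\alpha(K(n,2)^2)\sim n^3/3$.*

PROOF. The pairs $(x,y)$ with $\min x=\min y$ form an independent set of size $\sum_iw_i^2$. This sum equals the stated main term up to $O(n^{2k-2})$. It remains to show that every independent set $W$ satisfies

$$|W|\le\sum_iw_i^2+O(n^{2k-3/2}). \tag{A.1}$$

*Step 1: Reduction to stars.* Each row and each column of $W$ is an intersecting family. A nonempty intersecting family without a common element has at most $k^2\binom{n-2}{k-2}$ members. To see this, fix a member $x_0$ and, for each $a\in x_0$, a member $x_a$ avoiding $a$. Every member contains some $a\in x_0$ together with an element of $x_a$.

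Deleting all such rows and columns costs $O(n^{2k-2})$ points. We may therefore assume that there are maps $f,g$ from the $k$-sets to $[n]$ with

$$f(y)\in x\quad\text{and}\quad g(x)\in y\qquad\text{for all }(x,y)\in W .$$

Define

$$Q(a,b)=|\{y:f(y)=a,\ b\in y\}|,\qquad\Delta_a=\max_bQ(a,b).$$

Note that $\sum_aQ(a,b)=w_1$ for every $b$. Let $e(x)$ be the second largest of the $k$ numbers $Q(a,g(x))$, $a\in x$. The row of $x$ has at most $\sum_{a\in x}Q(a,g(x))$ points. Hence

$$|W|\le\sum_x\max_{a\in x}\Delta_a+(k-1)\sum_xe(x). \tag{A.2}$$

*Step 2: The first sum.* Relabel the ground set of the first factor so that $\Delta_1\ge\Delta_2\ge\cdots$. The first sum in (A.2) becomes $\sum_iw_i\Delta_i$.

The number $\Delta_1+\dots+\Delta_j$ counts distinct sets $y$, because the fibers of $f$ are disjoint. All these sets meet one fixed set of at most $j$ points. Therefore

$$\Delta_1+\dots+\Delta_j\le w_1+\dots+w_j\qquad\text{for all }j .$$

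The sequence $(w_i)$ is nonnegative and nonincreasing. Summation by parts gives $\sum_iw_i\Delta_i\le\sum_iw_i^2$.

*Step 3: The second sum.* Let $\theta>0$. For each $b$, at most $1/\theta$ points $a$ satisfy $Q(a,b)\ge\theta w_1$. So there are at most $n/\theta^2$ pairs $\{a,a'\}$ such that both points satisfy this inequality for a common $b$.

A set $x$ with $e(x)\ge\theta w_1$ contains such a pair. A given pair lies in a proportion at most $k^2/n^2$ of the $k$-sets. It follows that

$$\sum_xe(x)\le w_1\binom nk\int_0^\infty\min\Big\{1,\frac{k^2}{n\theta^2}\Big\}\,d\theta=\frac{2k}{\sqrt n}\,w_1\binom nk=O(n^{2k-3/2}).$$

Together with (A.2) and Step 2, this proves (A.1). □

Since $I(G)\le i(G^2)$, for fixed $k\ge2$ Theorem A.1 improves the upper bound in Theorem 1.2(iii) to

$$I(K(n,k))\le\Big(\frac{k^2}{2k-1}+o(1)\Big)\frac1n .$$
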